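\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\A{\mathbf A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\Hi{\mathcal H}
\newcommand\Ol{\mathcal O}
\newcommand\W{\mathbf W}
\newcommand\jj{\mathsf j}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\cb{\mathrm{cb}}
\newcommand\Cl{\mathrm{Cl}}
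\newcommand\bs{\mathbf s}

\title{Deformation Quantization of C*-superalgebras\\ for Actions of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bieliavsky, de Goursac and Tuynman deformed C*-superalgebras along uniformly bounded actions of $\R^{m|n}$. We extend their theorem to all actions by completely bounded automorphisms, with no restriction on growth, with possibly unbounded odd generators, and for every constant even Poisson structure. Oscillatory integrals are replaced by compression with a non-selfadjoint Gaussian idempotent. The deformation can be performed in stages and undone, and its norm is continuous in $\hbar$. It applies to every smooth action on a compact supermanifold. We also show that complete boundedness cannot simply be omitted: for any unbounded rate of growth, however slow, there is an action whose deformation has no faithful continuous representation on a Hilbert space.
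\end{abstract}

\noindent{\it Keywords:} deformation quantization; C*-superalgebras; completely bounded maps; entire vectors; supermanifolds

\noindent{\it Mathematics Subject Classification:} 53D55; 46L65; 46L07; 47L30; 58A50

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Rieffel's deformation \cite{Rieffel} turns a C*-algebra with an action of $\R^m$ into a continuous family of C*-algebras indexed by skew-symmetric matrices. It can be carried out in stages, and in particular it can be undone. It has since been recast in terms of crossed products \cite{Kasprzak,BM,BNS} and extended to K\"ahlerian groups \cite{BG}. The growth of the action plays no part in this theory, because $*$-automorphisms are isometries.

\medskip

The situation is different in supergeometry. Odd coordinates are real and nilpotent, so they do not fit into a C*-algebra as selfadjoint elements. Bieliavsky, de Goursac and Tuynman therefore introduced C*-superalgebras, which are non-selfadjoint operator algebras, and proved that these can be deformed along an action of $\R^{m|n}$ \cite[Theorem 4.10]{BGT}. The action has to be \emph{subisometric}: uniformly bounded, with bounded odd generators. The later account \cite{dG}, which together with \cite{dGM} allows any signature in the odd directions, keeps this hypothesis. It excludes the dilation of an odd coordinate, whose norm grows exponentially, and the de Rham differential, which is unbounded.

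\medskip

Growing actions have been studied for locally convex algebras. Lechner and Waldmann \cite{LW} extended the oscillatory integrals to polynomially bounded actions. Omori, Maeda, Miyazaki and Yoshioka \cite{OMMY} summed the Moyal series on entire functions, and Esposito, Heins and Waldmann \cite{EHW} summed a large class of Drinfeld twists on entire vectors. These results give a continuous product but no operator norm. In their generality there is none, since the deformed algebra may contain the canonical commutation relations. In another direction, Clou\^atre and Timko \cite{CT} recently used complete boundedness to quantize Hochschild cocycles inside non-selfadjoint operator algebras. There the group acts by complete isometries, and the quantized functions need not form an algebra.

\medskip

We are thus led to ask whether \emph{every} strongly continuous action on a C*-superalgebra can be deformed into a C*-superalgebra. We prove that the answer is yes, whatever the growth, if the automorphisms are completely bounded (Theorem \ref{thm-main}). Without such a hypothesis the answer is no, even for arbitrarily slow growth (Theorem \ref{thm-counter}).

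\subsection{What is proved in this paper}

\noindent In section 2 we define the deformed product on a dense algebra of entire vectors. We call an action \emph{admissible} if it is implemented by bounded, not necessarily unitary, operators. We show that all bounded actions and all completely bounded actions are admissible.

\vspace{2mm}
\noindent In section 3 we construct a quantization map for an arbitrary strongly continuous group of operators on a Hilbert space. We show that quantizations can be composed, and deduce that they are injective.

\vspace{2mm}
\noindent In section 4 we deform every admissible action, for a Poisson structure $P$ of any rank and signature. The resulting C*-superalgebras satisfy $(\A_P)_Q=\A_{P+Q}$, and their norms are continuous in $\hbar$. These two properties are not addressed in \cite{BGT}, even for subisometric actions. For polynomial growth the deformation also preserves the smooth vectors, and we recover the theorem of \cite{BGT}.

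\vspace{2mm}
\noindent In section 5 we apply this to an arbitrary smooth action on an arbitrary compact supermanifold. In \cite[Proposition 5.1]{BGT} the supermanifold is trivial, the odd directions do not move the even coordinates, and the action on the odd coordinates is uniformly bounded.

\vspace{2mm}
\noindent In section 6 we construct the slowly growing actions that cannot be deformed.

\section{Actions on C*-superalgebras}

In subsection \ref{ss-super} we reduce the superinvolution to an ordinary involution. We define actions and their deformed products in \ref{ss-act}, and study covariant representations in \ref{ss-cov}. The symbol $\approx$ denotes equivalence of seminorms.

\subsection{C*-superalgebras}\label{ss-super}

A Hilbert superspace of parity $l$ \cite{BGT} is a $\Z_2$-graded Hilbert space $\Hi$ with an operator $J$ of degree $l$ such that $J^2x=(-1)^{(l+1)|x|}x$ and $J^*x=(-1)^{(l+1)|x|}Jx$. The superadjoint is defined by $(JT^\dag x,y)=(-1)^{|T||x|}(Jx,Ty)$. It is a superinvolution: it is even, antilinear, involutive, and $(TT')^\dag=(-1)^{|T||T'|}T'^\dag T^\dag$. As in \cite{dG}, a \emph{C*-superalgebra} is a closed graded subalgebra of $\B(\Hi)$ that is stable under $\dag$. The isometry $\|a^\dag\|=\|a\|$ required in \cite{BGT} is understood here for homogeneous $a$, where it is automatic.

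In a graded algebra with a superinvolution, put $a^\sharp=a^\dag$ for even $a$ and $a^\sharp=ia^\dag$ for odd $a$. This is an ordinary involution. On a graded Hilbert space equipped with an even selfadjoint unitary $F$, put $T^\sharp=FT^*F$. We call a representation $\sigma$ on such a space \emph{symmetric} if it is even and $\sigma(a^\sharp)=\sigma(a)^\sharp$.

\begin{lemma}\label{lem-double}
\begin{enumerate}
\item A symmetric representation is superinvolutive for a Hilbert superspace structure. The closure of its image is therefore a C*-superalgebra.
\item Let $\sigma$ be any representation on a Hilbert space and $\gamma$ the grading automorphism. Put $\sigma'=\sigma\oplus\sigma\gamma$. Then $\sigma''(a)=\sigma'(a)\oplus\sigma'(a^\sharp)^*$ is a symmetric representation.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take $J=F$ on even vectors and $J=iF$ on odd vectors. This is a structure of parity $0$. The formula $T^\dag x=(-1)^{|T||x|}J^{-1}T^*Jx$ gives $T^\dag=FT^*F$ for even $T$ and $T^\dag=-iFT^*F$ for odd $T$.

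2. Grade the space of $\sigma'$ by the flip of its two summands, and let $F$ be the flip of the two summands of $\sigma''$.
\end{proof}

\subsection{The deformed product}\label{ss-act}

\begin{definition}
An \emph{action} of $\R^{m|n}$ on a C*-superalgebra $\A$ consists of:
\begin{itemize}
\item a strongly continuous group $(\rho_y)_{y\in\R^m}$ of bounded even automorphisms commuting with $\dag$;
\item odd derivations $D_1,\dots,D_n$ of a dense graded subalgebra $\D$, stable under $\rho$ and $\dag$, which commute with $\rho$ and $\dag$ and satisfy $D_jD_k+D_kD_j=0$.
\end{itemize}
We require $\D$ to be complete for $\|a\|_\D=\sum_I\|D_Ia\|$. Here $I$ runs over the subsets of $\{1,\dots,n\}$ and $D_I$ is the ordered product.
\end{definition}

A subisometric action in the sense of \cite{BGT} is the case $\D=\A$ and $\sup_y\|\rho_y\|<\infty$, the $D_j$ being the coefficients of the odd coordinates. In general one only has $\|\rho_y\|\le Ce^{c|y|}$.

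The group $\rho$ is strongly continuous on $\D$. Let $\E=\E(\D)$ be the Fr\'echet space of entire vectors defined in Appendix \ref{app}. It is dense in $\D$, hence in $\A$. Write $\partial_1,\dots,\partial_m$ for the generators of $\rho$, and put $\partial_{m+j}=D_j$.

A \emph{Poisson structure} is a real block diagonal matrix $P=P_0\oplus P_1$, with $P_0$ skew-symmetric of size $m$ and $P_1$ symmetric of size $n$. Put $\widehat P=\sum P^{jk}\partial_j\otimes\partial_k$, with the usual sign rule. With $\mu$ denoting multiplication, define
\begin{equation}\label{eq-star}
\forall a,b\in\E\quad:\quad a\star_Pb=\sum_{r\ge0}\frac1{r!}\Big(\frac i2\Big)^r\mu\big(\widehat P^{\,r}(a\otimes b)\big).
\end{equation}
The next statement is a graded form of results in \cite{OMMY,EHW}.

\begin{proposition}\label{prop-star}
The series \eqref{eq-star} converges in $\E$, locally uniformly in $P$. It defines a continuous associative graded product with superinvolution $\dag$, for which the $\rho_y$ are automorphisms and the $\partial_j$ are graded derivations. Deforming $\star_P$ by $Q$ gives $\star_{P+Q}$.
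\end{proposition}
\begin{proof}
The odd part of $\widehat P$ is nilpotent and commutes with the even part. For the even part, apply Lemma \ref{lem-exp} to the function $(z,z')\mapsto\rho_z(a)\rho_{z'}(b)$ and restrict to the diagonal. The same lemma justifies the following rearrangements. By the Leibniz rule, both triple products are obtained by applying $\exp\frac i2(\widehat P_{12}+\widehat P_{13}+\widehat P_{23})$ and multiplying. The graded flip changes $\widehat P$ into $-\widehat P$, and $\dag$ changes $i$ into $-i$, which gives the superinvolution. The other assertions hold because the $\partial_j$ supercommute and commute with $\rho$.
\end{proof}

\subsection{Covariant representations}\label{ss-cov}

\begin{definition}
A \emph{covariant representation} is a homomorphism $\sigma:\A\to\B(\Hi)$ with $\|\sigma(a)\|\approx\|a\|$, together with a strongly continuous group $U$ of bounded operators such that $U_y\sigma(a)U_{-y}=\sigma(\rho_ya)$. The action is \emph{admissible} if it has a covariant representation. The pair $(\sigma,U)$ is \emph{normalized} if $\sigma$ is symmetric, $U$ is even, $U_y^\sharp=U_{-y}$, and $\|U_y\|\le e^{c|y|}$ for some $c$.
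\end{definition}

We will use Paulsen's similarity theorem \cite[Theorem 9.1]{Paulsen} in the following form. If $\theta$ is a unital completely bounded homomorphism from a unital operator algebra to $\B(\Hi)$, then $\theta$ is completely contractive for some Hilbert norm $|\cdot|'$ with $|\cdot|\le|\cdot|'\le\|\theta\|_\cb|\cdot|$.

\begin{proposition}\label{prop-cov}
\begin{enumerate}
\item If $\sup_y\|\rho_y\|<\infty$, the action is admissible, with $U$ unitary.
\item The action is admissible if and only if $\A$ has a representation, with equivalent norm, in which $\rho_k$ is completely bounded for every $k\in\Z^m$. If $\|\rho_k\|_\cb$ grows polynomially, then $U$ can be chosen with polynomial growth.
\item A covariant representation can be replaced by a normalized one, and this preserves polynomial growth.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $\A\subset\B(\Hi_0)$. On $L^2(\R^m,\Hi_0)$ put
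\begin{equation}\label{eq-regular}
\sigma(a)\Psi(x)=\rho_x(a)\Psi(x),\qquad U_y\Psi(x)=\Psi(x+y).
\end{equation}

2. In a covariant representation, $\|\rho_y\|_\cb\le\|U_y\|\|U_{-y}\|$. Conversely, suppose that the $\rho_s$, $s\in\Z^m$, are completely bounded on $\A\subset\B(\Hi_0)$. Adjoin a unit, and let $L_s$ be the completely bounded norm of the unital extension of $\rho_s$.

For a finite word $\bs=(s_1,\dots,s_r)$ with letters in $\Z^m$, put $\bar\bs=\sum s_j$. Start from the given norm for the empty word. Paulsen's theorem, applied inductively to $\rho_{\bar\bs}\circ\rho_s$, gives Hilbert norms $|\cdot|_\bs$ on $\Hi_0$ such that
\[
\rho_{\bar\bs}:\A\to\B(\Hi_0,|\cdot|_\bs)\ \text{ is completely contractive},\qquad |\cdot|_\bs\le|\cdot|_{\bs s}\le L_s|\cdot|_\bs .
\]
Put $c_s=\delta(1+|s|)^{-m}L_s^{-1}$, with $\delta>0$ so small that $\sum_sc_s^2L_s^2<1$. Define
\[
\|\psi\|_k^2=\sum_{\bar\bs=k}c_{s_1}^2\cdots c_{s_r}^2\,|\psi|_\bs^2 .
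\]
The sum converges, and each $\|\cdot\|_k$ is a Hilbert norm equivalent to the given one. For this norm, $\rho_k(a)$ has operator norm at most $\|a\|$. Appending the letter $s$ to each word shows that $\|\psi\|_k\le c_s^{-1}\|\psi\|_{k+s}$.

Now use \eqref{eq-regular} on the space of functions with $\int\|\Psi(x)\|^2_{\lfloor x\rfloor}\dd x<\infty$. Since $\rho_x=\rho_{\lfloor x\rfloor}\rho_{x-\lfloor x\rfloor}$, the map $\sigma$ is bounded. It is bounded below, as one sees on $[0,1)^m$. Finally $\|U_y\|\le\max\{c_s^{-1}:|s-y|_\infty\le1\}$. This gives the growth bound, and strong continuity follows by approximation with continuous functions of compact support.

3. For large $c$, the Hilbert norm whose square is $\int\|U_y\psi\|^2e^{-2c|y|}\dd y$ is equivalent to the given one, and for it $\|U_y\|\le e^{c|y|}$. Then replace $\sigma$ by the representation $\sigma''$ of Lemma \ref{lem-double}, and $U_y$ by $U_y\oplus U_y\oplus U_{-y}^*\oplus U_{-y}^*$.
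\end{proof}

\section{Deformation quantization}\label{sec-quant}

In this section $U$ is any strongly continuous group of bounded operators on a Hilbert space $\Hi$, indexed by $\R^m$. We write $\E(U)$ for the entire vectors of $\B(\Hi)$ under $\rho_yT=U_yTU_{-y}$. We define the quantization map in \ref{ss-map}, compose two such maps in \ref{ss-stages}, and vary the deformation parameter in \ref{ss-hbar}.

For unitary $U$ the ingredients are known. The idempotent $e$ below is the Gaussian projection of the twisted crossed product picture \cite{BM,BNS}. The operator $eTe$ is a Berezin--Toeplitz operator, and \eqref{eq-toep} is the composition formula for such operators \cite{Coburn}. The heat operator is applied to Rieffel's deformation in \cite{KNW}. What we add is that $e$ need not be selfadjoint, and that its Gaussian decay absorbs any growth of $U$.

\subsection{The quantization map}\label{ss-map}

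On $\R^{2d}$ put $\jj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\omega(u,v)=u\cdot\jj v$, extended bilinearly to $\C^{2d}$. The Weyl operators on $\F=L^2(\R^d)$ are
\[
W_{(x,\xi)}f(t)=e^{-i\xi\cdot(t-x/2)}f(t-x),\qquad W_uW_v=e^{\frac i2\omega(u,v)}W_{u+v}.
\]
The unit vector $\varphi(t)=\pi^{-d/4}e^{-|t|^2/2}$ satisfies $(\varphi,W_v\varphi)=e^{-|v|^2/4}$. The projection onto it is $p=\int g(v)W_v\dd v$, where $g(v)=(2\pi)^{-d}e^{-|v|^2/4}$ (see \cite{Folland}).

Let $S:\R^{2d}\to\R^m$ be linear and put $P(S)=S\jj S^T$. Every skew-symmetric $P_0$ is of this form: take $d=m$ and $S(x,\xi)=x-\frac12P_0\xi$. For $T\in\E(U)$ and $v\in\C^{2d}$ write $T(v)=\rho_{Sv}T$. In this subsection $\partial$ is the gradient in $v$, and $\Delta=\Delta_S=\partial\cdot\partial$. We identify $T$ with $T\otimes1$ on $\Hi\otimes\F$, and define
\begin{equation}\label{eq-omega}
\W_v=U_{Sv}\otimes W_v,\qquad e=e_S=\int g(v)\W_v\dd v,\qquad \Omega_S(T)=e\,\big(e^{-\Delta/4}T\big)\,e .
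\end{equation}
The integral converges strongly, since $\W$ is exponentially bounded. The operators $\W_v$ satisfy the same relations as the $W_v$, and $\W_vT=T(v)\W_v$.

\begin{proposition}\label{prop-hom}
The operator $e$ is idempotent. The map $\Omega_S:\E(U)\to\E(U\otimes1)$ is continuous and equivariant, and
\[
\Omega_S(T)\,\Omega_S(T')=\Omega_S(T\star_{P(S)}T').
\]
If $U$ is even and $U_y^\sharp=U_{-y}$, then $\Omega_S$ is even and commutes with $\sharp$.
\end{proposition}
\begin{proof}
Put $v_\pm=\frac12(v\pm i\jj v)$. We have $g(u)g(v-u)=(2\pi)^{-2d}e^{-|v|^2/8}e^{-|u-v/2|^2/2}$, so the Gaussian formula \eqref{eq-gauss} gives
\begin{equation}\label{eq-kernel}
eTe=\int\Big(\int g(u)g(v-u)e^{\frac i2\omega(u,v)}T(u)\dd u\Big)\W_v\dd v=\int g(v)\,(e^{\Delta/2}T)(v_+)\,\W_v\dd v .
\end{equation}
For $T=1$ this is $e^2=e$. Since $e$ commutes with $U\otimes1$, continuity and equivariance follow from Lemma \ref{lem-exp}.

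A change of variables gives
\[
\W_we=\int g(v)e^{\frac12v\cdot(w-i\jj w)-\frac14w\cdot w}\,\W_v\dd v,\qquad
e\W_u=\int g(v)e^{\frac12v\cdot(u+i\jj u)-\frac14u\cdot u}\,\W_v\dd v .
\]
The right-hand sides are entire functions of $w,u\in\C^{2d}$, which we call $R(w)$ and $R'(u)$. Since $i\jj v_\pm=\pm v_\pm$ and $v_\pm\cdot v_\pm=0$, we have $R(v_+)=R'(v_-)=e$.

Put $G(v)=eT\W_vT'e$. For real $u$ and $w$,
\[
e^{\frac i2\omega(u,w)}G(u+w)=eT\W_u\W_wT'e=R'(u)\,T(-u)\,T'(w)\,R(w).
\]
Taking $w=0$ shows that $G$ extends to an entire function, so the identity holds for all complex $u,w$. Choose $u=v_-$ and $w=v_+$, for which $\frac i2\omega(u,w)=|v|^2/4$. This gives $G(v)=e^{-|v|^2/4}\,e\,T(-v_-)T'(v_+)\,e$. We integrate against $g$ and use \eqref{eq-gauss} again:
\begin{equation}\label{eq-toep}
eTe\,eT'e=e\,\Big[\exp\big(-\tfrac12\partial\cdot\partial'+\tfrac i2\omega(\partial,\partial')\big)\,TT'\Big]\,e ,
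\end{equation}
where $\partial$ acts on $T$ and $\partial'$ on $T'$. Replace $T,T'$ by $e^{-\Delta/4}T,e^{-\Delta/4}T'$. The symmetric part of the exponent becomes $-\frac14(\partial+\partial')^2$, which is $-\Delta/4$ acting on the product. The remaining part $\frac i2\omega(\partial,\partial')$ defines $\star_{P(S)}$.

Under the last hypothesis, $\W_v$ is even and $\W_v^\sharp=\W_{-v}$ with respect to $F\otimes1$. Hence $e$ is even and $e^\sharp=e$. The real operator $\Delta$ commutes with $\sharp$.
\end{proof}

\subsection{Quantization in stages}\label{ss-stages}

For two maps $S,S'$ put $(S\oplus S')(v,v')=Sv+S'v'$, so that $P(S\oplus S')=P(S)+P(S')$.

\begin{proposition}\label{prop-stages}
On $\E(U)$ we have:
\begin{enumerate}
\item $\Omega_{S'}\circ\Omega_S=\Omega_{S\oplus S'}$, where $\Omega_{S'}$ is formed with $U\otimes1$;
\item $\|\Omega_S(T)\|\approx\|T\|$ if $P(S)=0$;
\item $\|\Omega_S(T)\|\approx\|\Omega_{S'}(T)\|$ if $P(S)=P(S')$.
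\end{enumerate}
\end{proposition}
\begin{proof}
1. On $\Hi\otimes\F\otimes\F'$ the idempotents $e_S$ and $e_{S'}$ commute with $U$ and with each other, and their product is $e_{S\oplus S'}$. Moreover $\Delta_{S\oplus S'}=\Delta_S+\Delta_{S'}$.

Before going on, we show that $\|\Omega_S(T)\|$ depends only on the pair $(SS^T,P(S))$. Adding a zero summand to $S$ replaces $\Omega_S(T)$ by $\Omega_S(T)\otimes p$, so we may compare two maps $S,S'$ with the same $d$. The pair determines the Hermitian Gram matrix of the rows of $S$, viewed in $\R^{2d}\simeq\C^d$. Equal pairs thus give $S'=Su$ with $u$ orthogonal and commuting with $\jj$. By the Stone--von Neumann theorem, $W_v\mapsto W_{u^{-1}v}$ is implemented by a unitary of $\F$. This unitary conjugates $e_S$ to $e_{S'}$ and commutes with $T$.

2. We may now suppose that $S(x,\xi)=Lx$, with $L=(SS^T)^{1/2}$. Integrating over $\xi$ in \eqref{eq-omega} gives $e=\iota\iota'$ on $L^2(\R^d,\Hi)$, where
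\[
(\iota\psi)(t)=\varphi(t)U_{Lt}\psi,\qquad \iota'\Psi=\int\varphi(t)U_{-Lt}\Psi(t)\dd t .
\]
Both maps are bounded, and $\iota'T\iota=\int\varphi(t)^2\rho_{-Lt}T\dd t=e^{\Delta/4}T$. Therefore $\iota'\iota=1$, $\Omega_S(T)=\iota T\iota'$ and $T=\iota'\Omega_S(T)\iota$.

3. Choose $S_0,S_0'$ with $P(S_0)=P(S'_0)=0$, $S_0S_0^T=SS^T$ and $S_0'S_0'^T=S'S'^T$. Then $S\oplus S_0'$ and $S'\oplus S_0$ have the same pair. By 1 and 2,
\[
\|\Omega_S(T)\|\approx\|\Omega_{S\oplus S_0'}(T)\|=\|\Omega_{S'\oplus S_0}(T)\|\approx\|\Omega_{S'}(T)\|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-embed}
The map $\Omega_S:\E(U)\to\E(U\otimes1)$ is a homeomorphism onto its image. If $U$ has polynomial growth, there are $C$ and $M$ such that
\[
\|\Omega_S(T)\|\le C\max_{|\alpha|\le M}\|\partial^\alpha T\|,\qquad \|T\|\le C\max_{|\alpha|\le M}\|\Omega_S(\partial^\alpha T)\| ,
\]
the derivatives being those of the action of $\R^m$.
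\end{corollary}
\begin{proof}
Choose $S'$ with $P(S')=-P(S)$. Then $\|\rho_zT\|\approx\|\rho_z\Omega_{S'}\Omega_S(T)\|$, with constants independent of $z\in\C^m$. The first assertion follows from the continuity of $\Omega_{S'}$.

By \eqref{eq-kernel} and \eqref{eq-gauss},
\[
\Omega_S(T)=(2\pi^2)^{-d}\int\Big(\int e^{-|u|^2+i\omega(u,v)}\,T(u+\tfrac v2)\dd u\Big)\W_v\dd v .
\]
Suppose $\|U_y\|\le C(1+|y|)^r$. After $M$ integrations by parts in $u$, the inner integral is bounded by $C(1+|v|)^{2r-M}\max_{|\alpha|\le M}\|\partial^\alpha T\|$. Taking $M>3r+2d$ proves the first inequality. The second is the first, applied to $\Omega_{S'}$ and $\Omega_S(T)$.
\end{proof}

\subsection{Dependence on the deformation parameter}\label{ss-hbar}

\begin{proposition}\label{prop-cont}
Suppose $\|U_y\|\le e^{c|y|}$, and put $e_\hbar=e_{\sqrt\hbar S}$. For every $T\in\B(\Hi)$, the function $\hbar\mapsto\|e_\hbar Te_\hbar\|$ is continuous on $[0,\infty)$ and equals $\|T\|$ at $0$.
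\end{proposition}
\begin{proof}
As $\hbar\to0$, the operators $e_\hbar$ stay bounded and converge strongly to $e_0=1\otimes p$. Hence $\liminf\|e_\hbar Te_\hbar\|\ge\|T\|$. From $e^{-2c|y|}\le U_y^*U_y\le e^{2c|y|}$ we get $\|U_y-U_{-y}^*\|\le e^{c|y|}(e^{2c|y|}-1)$, so $\|e_\hbar-e_\hbar^*\|\to0$. An idempotent $e$ satisfies $\|e\|^2=\|e^*e\|\le\|e\|+\|e^*-e\|\|e\|$. Thus $\limsup\|e_\hbar\|\le1$, which proves continuity at $0$.

For $\hbar>0$ we use a tensoring argument familiar from the rotation algebras (compare \cite{HR}). Rescaling the variables gives
\[
e_\hbar Te_\hbar=\int f_\hbar(v)\otimes W_{v/\sqrt\hbar}\dd v,\qquad f_\hbar(v)=\int k_\hbar(u,v)\,U_{Su}TU_{S(v-u)}\dd u .
\]
The scalar Gaussian kernel $k_\hbar$ depends continuously on $\hbar$ in every exponentially weighted $L^1$-norm. It therefore suffices to prove, for $n_t(f)=\|\int f(v)\otimes W_{\sqrt t\,v}\dd v\|$ and $t,t'>0$, that
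\begin{equation}\label{eq-lip}
|n_t(f)-n_{t'}(f)|\le\tfrac14|t-t'|\int|v|^2\|f(v)\|\dd v .
\end{equation}
For $v=(x,\xi)$ put $\tilde v=v$ if $t'>t$ and $\tilde v=(x,-\xi)$ otherwise. The operators $W_{\sqrt t\,v}\otimes W_{\sqrt{|t'-t|}\,\tilde v}$ satisfy the same relations as the $W_{\sqrt{t'}v}$. By Stone--von Neumann they form a multiple of that representation. Compressing the second factor to $\varphi$ gives $n_t(e^{-|t-t'||v|^2/4}f)\le n_{t'}(f)$. Together with the same inequality for $t$ and $t'$ exchanged, this proves \eqref{eq-lip}.
\end{proof}

\section{Universal Deformation Formula}

We now fix an admissible action on $\A$, a normalized covariant representation $(\sigma,U)$ on $\Hi$, and a Poisson structure $P$. In \ref{ss-odd} we absorb the odd directions into a finite-dimensional Clifford algebra, as in \cite{BGT}. The main theorem is proved in \ref{ss-main}.

\subsection{The odd directions}\label{ss-odd}

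Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, with $\xi_j^\dag=\xi_j$. Let $\Cl$ be $\Lambda$ with the product $\star_{P_1}$ defined by the derivations $\partial/\partial\xi_j$. Lemma \ref{lem-double}, applied to the regular representation, gives a faithful unital symmetric representation $c$ of $\Cl$ on a finite-dimensional space $K$. Let $\Gamma$ be the grading operator of $K$.

Give the graded tensor product $\Cl\widehat\otimes\A$ the superinvolution $\dag\otimes\dag$. Then
\[
\hat\sigma(\lambda\otimes a)=c(\lambda)\Gamma^{|a|}\otimes\sigma(a)
\]
is a symmetric representation on $K\otimes\Hi$, for the tensor products of the gradings and of the operators $F$. Indeed, for homogeneous $\lambda$ and $a$ we have $(\lambda\otimes a)^\sharp=(-1)^{|\lambda||a|}\lambda^\sharp\otimes a^\sharp$, and the same sign appears when $\Gamma^{|a|}$ is moved past $c(\lambda^\sharp)$.

The operator $\sum_j\xi_j\otimes D_j$ is an even nilpotent derivation of $\Lambda\widehat\otimes\D$. So
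\[
\delta(a)=\exp\Big(\sum_j\xi_j\otimes D_j\Big)(1\otimes a)=\sum_I\pm\,\xi^I\otimes D_Ia
\]
is an even homomorphism $\D\to\Lambda\widehat\otimes\D$. It commutes with $\rho$ and $\dag$, and it intertwines $D_j$ with $\partial/\partial\xi_j$. It is therefore also a homomorphism from $(\D,\star_{P_1})$ to $\Cl\widehat\otimes\D$. Choose $S$ with $P(S)=P_0$ and, using the group $1\otimes U$, put
\[
\sigma_P=\Omega_S\circ\hat\sigma\circ\delta,\qquad \|a\|_P=\|\sigma_P(a)\| .
\]

\begin{lemma}\label{lem-norm}
The map $\sigma_P$ is a continuous equivariant symmetric representation of $(\E,\star_P)$, and
\begin{equation}\label{eq-norm}
\|a\|_P\approx\sum_I\|\Omega_S\,\sigma(D_Ia)\| .
\end{equation}
\end{lemma}
\begin{proof}
The map $\hat\sigma\delta$ sends $(\E,\star_P)$ homomorphically into $(\E(1\otimes U),\star_{P_0})$, so Proposition \ref{prop-hom} gives the first assertion. For homogeneous $a$,
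\begin{equation}\label{eq-expand}
\sigma_P(a)=\sum_I\pm\,c(\xi^I)\Gamma^{|a|+|I|}\otimes\Omega_S\,\sigma(D_Ia).
\end{equation}
The matrices $c(\xi^I)\Gamma^{|a|+|I|}$ are linearly independent, because $c$ is faithful and even. This proves \eqref{eq-norm} for homogeneous $a$. Since $\sigma_P$ and $\Omega_S\sigma$ are even, each side of \eqref{eq-norm} is equivalent to the sum of its values on the homogeneous components of $a$.
\end{proof}

By Proposition \ref{prop-stages}, $\|\cdot\|_P$ is independent of $S$ and $K$ up to equivalence. For $\hbar\ge0$, let $N_\hbar$ be the seminorm obtained by replacing $S$ and $D_j$ with $\sqrt\hbar S$ and $\sqrt\hbar D_j$ in the definition of $\|\cdot\|_P$.

\subsection{Deformation of C*-superalgebras}\label{ss-main}

\begin{theorem}\label{thm-main}
Let $\R^{m|n}$ act admissibly on a C*-superalgebra $\A$; for example, let $\rho$ be uniformly bounded, or let each $\rho_y$ be completely bounded. Fix a normalized covariant representation $(\sigma,U)$. For every Poisson structure $P$, $\|\cdot\|_P$ is a continuous norm on $\E$, and the completion $\A_P$ of $(\E,\star_P,\dag)$ is a C*-superalgebra. Moreover:
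\begin{enumerate}
\item The action extends to $\A_P$, with bounded odd generators and with the normalized covariant representation $(\sigma_P,1\otimes U\otimes1)$. As Fr\'echet spaces, $\E(\A_P)=\E$.
\item Up to equivalence of norms, $(\A_P)_Q=\A_{P+Q}$ and $\A_0=\D$. In particular $(\A_P)_{-P}=\A$ when the odd generators are bounded on $\A$.
\item If $U$ has polynomial growth, then $\A_P$ and $\D$ have the same Fr\'echet space $\D^\infty$ of smooth vectors. So $\star_P$ extends to $\D^\infty$, which embeds in $\A_P$.
\item For $\hbar>0$, $N_\hbar$ is a C*-superalgebra norm for $\star_{\hbar P}$, equivalent to $\|\cdot\|_{\hbar P}$, and $N_0(a)=\|\sigma(a)\|$. For $a,b\in\E$ the function $\hbar\mapsto N_\hbar(a)$ is continuous on $[0,\infty)$, and
\[
N_\hbar\Big(a\star_{\hbar P}b-ab-\tfrac{i\hbar}2\,\mu\widehat P(a\otimes b)\Big)=O(\hbar^2)\qquad(\hbar\to0).
\]
\end{enumerate}
\end{theorem}
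\begin{proof}
The examples are admissible by Proposition \ref{prop-cov}. By \eqref{eq-norm} and Corollary \ref{cor-embed}, $\sigma_P$ is injective. Lemmas \ref{lem-norm} and \ref{lem-double} show that the closure of its image is a C*-superalgebra.

1. The group $\rho$ is implemented by $1\otimes U\otimes1$, so it extends to a locally bounded group on $\A_P$. This group is continuous on the dense subspace $\E$, hence strongly continuous. Since $D_ID_j$ is $0$ or $\pm D_{I\cup\{j\}}$, the $D_j$ are bounded by \eqref{eq-norm}. They are derivations by Proposition \ref{prop-star}.

By \eqref{eq-norm} and Corollary \ref{cor-embed}, the topology of $\E(\A_P)$ induces on $\E$ its original topology. So $\E$ is closed in $\E(\A_P)$. The smoothing operators $R_t:\A_P\to\E(\A_P)$ of Lemma \ref{lem-smooth} are continuous and preserve $\E$. As $\E$ is dense in $\A_P$, they take values in $\E$. Every $b\in\E(\A_P)$ is the limit of $R_tb$ in $\E(\A_P)$, and so lies in $\E$.

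2. By 1 and Proposition \ref{prop-star}, both $(\A_P)_Q$ and $\A_{P+Q}$ are completions of $(\E,\star_{P+Q})$. Let $P(S')=Q_0$. Apply \eqref{eq-norm} to $\A_P$, and then apply $\Omega_{S'}$ to \eqref{eq-expand}. We find that the norm of $(\A_P)_Q$ is equivalent to
\[
\sum_{I,I'}\|\Omega_{S'}\Omega_S\,\sigma(D_ID_{I'}a)\|\approx\sum_I\|\Omega_{S\oplus S'}\,\sigma(D_Ia)\|\approx\|a\|_{P+Q},
\]
by Proposition \ref{prop-stages}. For $P=0$, the same proposition and \eqref{eq-norm} give $\|a\|_P\approx\|a\|_\D$, and $\E$ is dense in $\D$.

3. By \eqref{eq-norm} and Corollary \ref{cor-embed}, the two families of seminorms $\|\partial^\alpha a\|_P$ and $\|\partial^\alpha a\|_\D$, $\alpha\in\mathbb N^m$, define the same topology on $\E$. By 1 and Lemma \ref{lem-smooth}, $\E$ is dense in both spaces of smooth vectors.

4. Rescaling all generators by $\sqrt\hbar$ changes $\star_P$ into $\star_{\hbar P}$, and $P(\sqrt\hbar S)=\hbar P_0$. The first assertion thus follows from Lemma \ref{lem-norm}. We have $N_\hbar(a)=\|e_\hbar T_\hbar e_\hbar\|$, where
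\[
T_\hbar=e^{-\hbar\Delta_S/4}\sum_I\pm\,\hbar^{|I|/2}\,\hat\sigma(\xi^I\otimes D_Ia)
\]
is norm continuous in $\hbar\ge0$. The operator $T_0$ is a direct sum of copies of $\sigma(a)$ and $\sigma(\gamma a)$, which have the same norm. Proposition \ref{prop-cont} now gives the continuity and the value at $0$. Finally, the $N_\hbar$ with $\hbar\le1$ are equicontinuous on $\E$, and $a\star_{\hbar P}b$ is a convergent power series in $\hbar$ with values in $\E$.
\end{proof}

\begin{remark}
For a subisometric action we have $\D=\A$ and $U$ can be taken unitary, so item 3 applies. Vectors with compact spectrum belong to $\E$ and are dense in $\A^\infty$, and on them the oscillatory integral of \cite{BGT} is the sum of \eqref{eq-star}. The two products therefore agree on $\A^\infty$ for the Poisson structures considered there.

The norms agree as well, up to equivalence. Take the representation \eqref{eq-regular} and $S$ invertible. Conjugation by $\Psi(Sv)\mapsto W_v\Psi(Sv)$ turns $e$ into the projection onto the range of the coherent state transform. So $e\sigma(a)e$ becomes a multiple of the anti-Wick operator with symbol $v\mapsto\rho_{Sv}a$, and $\Omega_S\sigma(a)$ a multiple of the Weyl operator with that symbol \cite[Chapter 2]{Folland}. Then \eqref{eq-norm} is equivalent to the norm of \cite[Theorem 4.10]{BGT}.
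\end{remark}

\section{Deformation of compact supermanifolds}

Let $X$ be a compact supermanifold of dimension $p|q$, and fix $r\ge q$. Cover its body by the interiors of finitely many closed coordinate balls, and let $Y$ be their disjoint union. Let $\mathcal J$ be the finite-dimensional algebra of $r$-jets at the origin of $\R^{p|q}$. Taylor expansion embeds $C^\infty(X)$ in $C(Y,\mathcal J)$, compatibly with the grading and with complex conjugation. By Lemma \ref{lem-double}, $\mathcal J$ has a faithful symmetric representation on some $\C^N$. The closure $\mathcal C^r(X)$ of $C^\infty(X)$ in $C(Y,M_N)$ is thus a C*-superalgebra, and
\[
\|f\|\approx\sum_{|\alpha|+|I|\le r}\ \sup_Y|\partial^\alpha f_I| .
\]

\begin{proposition}
Every smooth action of $\R^{m|n}$ on $X$ induces an admissible action on $\mathcal C^r(X)$, so that Theorem \ref{thm-main} applies. There is a dense subalgebra $\E^\infty\subset C^\infty(X)$ that is stable under every $\star_P$ and dense in every $\mathcal C^r(X)_P$.
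\end{proposition}
\begin{proof}
A diffeomorphism induces isomorphisms between the jet algebras at corresponding points of the body. By compactness, the flow $\rho_y$ is therefore bounded on $\mathcal C^r(X)$, locally uniformly in $y$. It is continuous on $C^\infty(X)$, hence strongly continuous. A bounded map into $C(Y,M_N)$ is completely bounded, being the sum of its $N^2$ scalar entries. So the action is admissible.

The odd generators are real vector fields. Since $r\ge q$, convergence in $\mathcal C^r(X)$ implies uniform convergence of all components, hence convergence as distributions. The differential operators $D_I$ are thus closable, and we let $\D_r\subset\mathcal C^r(X)$ be the completion of $C^\infty(X)$ for $\sum_I\|D_If\|$.

Put $\E^\infty=\bigcap_r\E(\D_r)\subset C^\infty(X)$. It is stable under $\star_P$ and contains $R_tC^\infty(X)$. By Lemma \ref{lem-smooth} it is dense in $C^\infty(X)$ and in each $\E(\D_r)$.
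\end{proof}

\begin{example}
Entire vectors cannot be replaced by smooth ones in general. Let $\R^2$ act on the supertorus $\T^{1|1}$ by $(v,\eta)\mapsto(v+y_1,e^{y_2}\eta)$, and let $P^{12}=\theta\neq0$. For $u=e^{iv}$ and $k\in\Z$, formula \eqref{eq-star} gives
\[
u^k\star\eta=e^{-k\theta/2}u^k\eta,\qquad \eta\star u^k=e^{k\theta/2}u^k\eta,\qquad u^{-k}\star\eta\star u^k=e^{k\theta}\eta .
\]
Any submultiplicative norm then satisfies $\|u^k\|\|u^{-k}\|\ge e^{|k\theta|}$. It cannot be continuous for the $C^\infty$ topology.
\end{example}

\section{An obstruction for slowly growing actions}

In \ref{ss-nil} we construct nilpotent algebras with slowly varying operator norms. Each generator is small for one of these norms, but no single representation makes all generators small while keeping their product large. In \ref{ss-obs} the deformed product brings the generators together, and this produces the obstruction.

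The estimate behind it is the usual one for Haagerup tensor norms \cite{BLM}. The idea of defeating an operator norm by products of many factors goes back to Varopoulos \cite{Varopoulos} and Carne \cite{Carne}. The multilinear form $\tau$ below is the one of the Forrelation problem \cite{AA}.

\subsection{A family of nilpotent algebras}\label{ss-nil}

Let $w:[0,\infty)\to[1,\infty)$ be concave, increasing, piecewise linear and unbounded, with $w(0)=1$. Then $w(s+t)\le w(s)w(t)$ and $w(t)\le1+Ct$. Fix $k\ge4$ and put $\lambda=\lambda_k=w(k/8)$. For $t$ in the circle $\T_k=\R/k\Z$, write $w(t)$ for $w(\operatorname{dist}(t,k\Z))$.

Choose $N\ge(4k^2\lambda^k)^2$, and let $\Phi$ be the unitary Fourier matrix of size $N$, so that $|\Phi_{xx'}|=N^{-1/2}$. For $x\in\{1,\dots,N\}^{2k}$ put
\[
\tau(x)=\prod_{i=1}^{2k-1}\Phi_{x_ix_{i+1}},\qquad\text{so that}\quad\sum_x|\tau(x)|^2=N .
\]
Let $B_k$ be the algebra generated by elements $u_{i,x}$ ($1\le i\le2k$, $1\le x\le N$) and $\zeta$, subject to
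\[
u_{i,x}u_{j,x'}=0\ \text{ unless }j=i+1,\qquad u_{1,x_1}\cdots u_{2k,x_{2k}}=\tau(x)\,\zeta .
\]
A basis consists of $\zeta$ and the words $u_{p,x_p}\cdots u_{q,x_q}$, where $I=[p,q]$ is a proper subinterval of $[1,2k]$. We write accordingly $b=b_\zeta\zeta+\sum_Ib_I$. The element $\zeta$ annihilates $B_k$.

Give $u_{i,x}$ the degree $d_i=1$ for $i\le k$ and $d_i=-1$ for $i>k$. Then $\zeta$ has degree $0$. Let $\chi_s$ be the automorphism that multiplies elements of degree $d$ by $e^{ids}$. Put
\begin{equation}\label{eq-ti}
t_i=\tfrac12\Big(\sum_{j>i}d_j-\sum_{j<i}d_j\Big),\qquad\text{that is,}\quad t_i=t_{2k+1-i}=\tfrac12-i\quad(1\le i\le k).
\end{equation}

\begin{lemma}\label{lem-nil}
There are norms $\|\cdot\|_t$ on $B_k$, $t\in\T_k$, each given by a Hilbert space representation, for which every $\chi_s$ is isometric and
\[
\|b\|_t\le3w(t-t')\|b\|_{t'},\qquad \|u_{i,x}\|_t\le w(t-t_i),\qquad \|\zeta\|_t=\lambda^k .
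\]
\end{lemma}
\begin{proof}
A \emph{chain} is a family of contractions $T_{i,x}:H_i\to H_{i-1}$ between finite-dimensional Hilbert spaces $H_0,\dots,H_{2k}$. If $H_0=0$ or $H_{2k}=0$, it represents $B_k$ on $\bigoplus H_i$, with $\zeta\mapsto0$. Let $|b|$ be the supremum of the norms of $b$ in these representations. Since $b_I$ acts as a single block, $|b_I|\le|b|$.

\emph{Step 1: a representation that sees $\zeta$.} Let $(\delta_x)$ be the standard basis of $\C^N$. Consider the chain with $H_0=H_{2k}=\C$, the other spaces equal to $\C^N$, and
\[
T_{1,x}=\delta_x^*\Phi,\qquad T_{i,x}=\delta_x\delta_x^*\Phi\quad(1<i<2k),\qquad T_{2k,x}=\delta_x .
\]
Its full products are the numbers $\tau(x)$. So it defines a representation $\sigma_*$ with $\|\sigma_*(\zeta)\|=1$. Truncating the chain gives $\|\sigma_*(b_I)\|\le|b_I|$. We claim that
\begin{equation}\label{eq-small}
\|\sigma_*(b_I)\|\le N^{-1/2}|b_I|\qquad\text{for }I=[p,q]\text{ proper},\ p<q .
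\end{equation}
Suppose first that $q<2k$. For each $x$, let $\beta_x\in(\C^N)^{\otimes(q-p)}$ be the vector of coefficients of $b_I$ with $x_p=x$. A word of $b_I$ contributes $q-p$ entries of $\Phi$, and there are $q-p-1$ interior indices to sum over. The Cauchy--Schwarz inequality therefore gives
\[
\|\sigma_*(b_I)\|\le\sum_xN^{-(q-p)/2}N^{(q-p-1)/2}\|\beta_x\|=N^{-1/2}\sum_x\|\beta_x\| .
\]
On the other hand, take $H_i=(\C^N)^{\otimes(q-i)}$ for $p\le i\le q$, $H_{p-1}=\C$, and all other spaces zero. Put $T_{i,x}\psi=\delta_x\otimes\psi$ for $p<i\le q$, and let $T_{p,x}$ be a unit functional norming $\beta_x$. This chain shows that $|b_I|\ge\sum_x\|\beta_x\|$, which proves \eqref{eq-small}. If $q=2k$, then $p>1$, and we argue in the same way, fixing $x_q$ and transposing the chain. The lower bound also holds for $p=q$, so $|b_I|>0$ whenever $b_I\ne0$.

\emph{Step 2: slowly varying seminorms.} For $\nu>0$, let $\kappa_j^\nu$ be the automorphism that multiplies the $u_{j,x}$ and $\zeta$ by $\nu$ and fixes the other generators. In a chain it is implemented by the operator equal to $\nu$ on $H_0,\dots,H_{j-1}$ and to $1$ elsewhere. Hence $|\kappa_j^\nu b|\le\max(\nu,\nu^{-1})|b|$. Put
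\[
|b|_t=\max_j\big|\kappa_j^{w(t-t_j)}b\big| .
\]
Then $|b|_t\le w(t-t')|b|_{t'}$. Also $|b_I|\le|b|_t$ and $w(t-t_i)|b_{\{i\}}|\le|b|_t$.

\emph{Step 3: the norms.} The points $t_1,\dots,t_k$ are equally spaced on $\T_k$. At most $k/4+1\le k/2$ of them lie within distance less than $k/8$ of $t$. We can thus choose a set $J_t\subset[1,2k]$ of $k$ indices $j$ with $w(t-t_j)\ge\lambda$. Put
\[
\sigma_t=\sigma_*\circ\prod_{j\in J_t}\kappa_j^\lambda,\qquad \|b\|_t=\max\big(|b|_t,\|\sigma_t(b)\|\big).
\]
The operator $\sigma_t(\sum_ib_{\{i\}})$ is a block shift, so its norm is the largest norm of a block, which is at most $|b|_t$. By \eqref{eq-small}, the longer intervals contribute at most $4k^2\lambda^kN^{-1/2}|b|_t\le|b|_t$ in total. The block from $H_{2k}$ to $H_0$ has norm $\lambda^k|b_\zeta|$. Therefore
\[
\max\big(|b|_t,\lambda^k|b_\zeta|\big)\le\|b\|_t\le3\max\big(|b|_t,\lambda^k|b_\zeta|\big).
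\]
So $\|\cdot\|_t$ is a norm, and the first inequality of the lemma follows from Step 2. The bounds on $u_{i,x}$ and $\zeta$ are immediate from the definitions. In every chain, $\chi_s$ is implemented by a diagonal unitary.
\end{proof}

\subsection{The obstruction}\label{ss-obs}

\begin{theorem}\label{thm-counter}
Let $\beta:[0,\infty)\to[1,\infty)$ be any nondecreasing unbounded function. There is a C*-superalgebra with an action of $\R^{2|0}$ such that $\|\rho_y\|\le6\beta(|y|)$ and such that, for every $P\neq0$, no continuous homomorphism from $(\E,\star_P)$ to the bounded operators on a Hilbert space is injective.
\end{theorem}
\begin{proof}
Choose $w$ as in \ref{ss-nil} with $w\le2\beta$, by letting it pass through the integers at sufficiently sparse points. We first treat $P^{12}=1$.

\emph{The algebra.} Give $C(\T_k,B_k)$ the norm $\sup_t\|a(t)\|_t$. Let $\tilde A$ be the $c_0$-sum of these operator algebras over $k\ge4$. On each summand put $(\rho_{(s,y)}a)(t)=\chi_s(a(t+y))$. By Lemma \ref{lem-nil}, this is a strongly continuous group on $\tilde A$ with $\|\rho_{(s,y)}\|\le3w(|y|)$.

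The elements $(f_k\zeta)_k$ with scalar functions $f_k$ form a closed subspace $Z$ that annihilates $\tilde A$. On $Z$ the functional
\[
\ell\big((f_k\zeta)_k\big)=\sum_k\frac{\lambda_k^k}{k\,2^k}\int_{\T_k}f_k
\]
is bounded and $\rho$-invariant. Its kernel in $Z$ is a closed invariant ideal of $\tilde A$. The quotient of an operator algebra by a closed ideal is isometrically an operator algebra \cite[Proposition 2.3.4]{BLM}. So $A=\tilde A/\ker\ell$ is an operator algebra, with an action satisfying the same bound. The elements of $Z$ with $\ell=1$ define a nonzero invariant element $\mathbf z\in A$.

\emph{A relation in the deformed algebra.} Let $\phi$ be the function of Lemma \ref{lem-smooth} in one variable. Put $\phi_k(t)=\sum_{j\in\Z}\phi(t+jk)$ and
\[
a_{i,x}(t)=\phi_k(t-t_i)\,u_{i,x}\in C(\T_k,B_k).
\]
For complex $(s,y)$, Lemma \ref{lem-nil} and \eqref{eq-phi} give
\[
\|\rho_{(s,y)}a_{i,x}\|\le e^{|s|}\sup_{t\in\R}\sum_jw(|t+jk|)\,|\phi(t+jk+y)|\le C_\eps\,e^{|s|}(1+|y|)\,e^{\eps|y|^2},
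\]
with $C_\eps$ independent of $k,i,x$. So all these elements together form a bounded subset of $\E$.

For entire vectors $a,b$ of degrees $d,d'$, formula \eqref{eq-star} reads
\[
(a\star b)(t)=a(t+d'/2)\,b(t-d/2).
\]
In a product of $2k$ factors of degrees $d_1,\dots,d_{2k}$, the $i$-th factor is thus evaluated at $t+t_i$, by \eqref{eq-ti}. Hence $a_{1,x_1}\star\dots\star a_{2k,x_{2k}}=\tau(x)\phi_k^{2k}\zeta$. In $A$ we obtain
\begin{equation}\label{eq-rel}
\frac1N\sum_x\overline{\tau(x)}\;a_{1,x_1}\star\dots\star a_{2k,x_{2k}}=\Big(\frac{\lambda_k^k}{k\,2^k}\int_{\T_k}\phi_k^{2k}\Big)\,\mathbf z .
\end{equation}
The function $\phi$ is real, $\phi(0)>0$, and $\phi_k\to\phi$ uniformly on $[-1,1]$. So there is $\eta>0$ such that the integral is at least $\eta^{2k+1}$ for large $k$.

\emph{The estimate.} Let $\Pi$ be a continuous representation of $(\E(A),\star)$. The operators $X_{i,x}=\Pi(a_{i,x})$ have norm at most some $C$ independent of $k$. The image under $\Pi$ of the left side of \eqref{eq-rel} is the matrix product
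\[
\frac1N\ \mathrm{row}_x(X_{1,x})\ \overline\Phi\ \mathrm{diag}_x(X_{2,x})\ \overline\Phi\ \cdots\ \mathrm{diag}_x(X_{2k-1,x})\ \overline\Phi\ \mathrm{col}_x(X_{2k,x}).
\]
The row and the column have norm at most $C\sqrt N$, and $\overline\Phi$ is unitary. So the product has norm at most $C^{2k}$, and
\[
\|\Pi(\mathbf z)\|\le k\,2^k\,C^{2k}\,\eta^{-2k-1}\,\lambda_k^{-k}.
\]
Since $\lambda_k\to\infty$, we conclude that $\Pi(\mathbf z)=0$.

\emph{All $P$, and the superinvolution.} Let $A'\subset\B(\Hi)$ be the $c_0$-sum of copies of $A$ indexed by $\nu\in\R\setminus\{0\}$, with the action $\rho_{(\nu s,y)}$ on the copy $\nu$. For $P^{12}=\theta$, the argument above applies to the copy $\nu=1/\theta$. Finally put $\A=\{a\oplus b^*:a,b\in A'\}$, with the trivial grading and with $F$ the flip of $\Hi\oplus\Hi$. By Lemma \ref{lem-double} it is a C*-superalgebra. The action $a\oplus b^*\mapsto\rho a\oplus(\rho b)^*$ commutes with $\dag$, satisfies the same bound, and has $A'$ as an invariant direct summand.
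\end{proof}

\begin{remark}
Admissibility is necessary as soon as one asks the deformation to survive the addition of a torus. Let $n=0$ and adjoin a unit to $\A$. Let $\R^m\times\R^m$ act on $C(\T^m,\A)$ by $\rho$ and by rotations, with the standard symplectic $P$. The constant functions in $\E(\A)$ keep their product, and the characters $u_k$ satisfy $u_k\star a\star u_{-k}=\rho_k(a)$. Suppose the deformed algebra has a representation whose norm on these constants is equivalent to that of $\A$. In that representation every $\rho_k$ is completely bounded. The action is then admissible, by Proposition \ref{prop-cov}.
\end{remark}

\section{Conclusion}

The deformation of C*-superalgebras does not depend on the action being bounded. It is enough that the action be implemented by bounded operators, and by section 2 this amounts to complete boundedness in some representation. Under this hypothesis, sections 3 and 4 give a deformation that is additive in the Poisson structure, reversible, and continuous in $\hbar$. The hypothesis always holds on compact supermanifolds.

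\medskip

Among conditions on the growth of $\|\rho_y\|$ alone, the boundedness assumed in \cite{BGT} is optimal: by section 6, no unbounded majorant suffices.

\medskip

Two points are not settled here. The completion $\A_P$ is attached to a covariant representation, and we do not claim that it is independent of this choice. We also have not compared the K-theory of $\A_P$ with that of $\A$.

\appendix
\section{Functional spaces}\label{app}

For a Banach space $E$, let $\Ol(\C^m,E)$ be the Fr\'echet space of entire functions $f$ such that
\[
\forall\eps>0\quad:\quad|f|_\eps=\sup_ze^{-\eps|z|^2}\|f(z)\|<\infty .
\]

\begin{lemma}\label{lem-exp}
Let $q$ be a complex polynomial of degree at most $2$. The series $e^{q(\partial)}$ converges absolutely on $\Ol(\C^m,E)$, locally uniformly in $q$. It defines a continuous operator, and $e^{q(\partial)}e^{q'(\partial)}=e^{(q+q')(\partial)}$. For every complex $m\times r$ matrix $L$,
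\begin{equation}\label{eq-gauss}
(2\pi)^{-r/2}\int_{\R^r}e^{-|v|^2/2}f(z+Lv)\dd v=\big(e^{\frac12\partial\cdot LL^T\partial}f\big)(z).
\end{equation}
\end{lemma}
\begin{proof}
Let $k=|\alpha|$. Cauchy's inequality on a polydisc of radius $(k/\eps m)^{1/2}$ gives
\[
|\partial^\alpha f|_{2\eps}\le(C\eps)^{k/2}\sqrt{k!}\,|f|_\eps ,
\]
where $C$ depends only on $m$. Recall that $\sqrt{(2j)!}\le2^jj!$. For $\eps\le1$ and $q$ homogeneous, the $j$-th term of the series is thus at most $(C_q\eps)^j|f|_\eps$ in degree $2$, and at most $C_q^j|f|_\eps/\sqrt{j!}$ in degree $1$. Since $\eps$ can be taken arbitrarily small, we get absolute convergence and continuity. The general case and the product rule follow by rearrangement. The same estimate allows us to integrate the Taylor series of $f(z+Lv)$ term by term, which gives \eqref{eq-gauss}.
\end{proof}

Let $\rho$ be a representation of $\R^m$ by bounded operators on $E$. We denote by $\E(E)$ the space of vectors $a$ whose orbit $y\mapsto\rho_ya$ extends to an element $z\mapsto\rho_za$ of $\Ol(\C^m,E)$. It is a closed subspace of $\Ol(\C^m,E)$, stable under $\rho_z$, $\partial^\alpha$ and $e^{q(\partial)}$.

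\begin{lemma}\label{lem-smooth}
Let $\rho$ be strongly continuous. For $t>0$ put
\[
\phi(z)=(2\pi)^{-m}\int e^{iz\cdot\xi-\sum\xi_j^4}\dd\xi,\qquad R_ta=\int\phi(y)\,\rho_{ty}a\dd y .
\]
Then $R_t:E\to\E(E)$ is continuous. As $t\to0$, $R_t$ tends pointwise to the identity on each of the spaces $E$, $E^\infty$ and $\E(E)$. In particular $\E(E)$ is dense in $E$ and in $E^\infty$.
\end{lemma}
\begin{proof}
Shift the contour from $\xi$ to $\xi+icy/|y|$ and use $|y'\cdot\xi|\le\eps|y'|^2+|\xi|^2/4\eps$. For all $c,\eps>0$ this gives
\begin{equation}\label{eq-phi}
|\phi(y+iy')|\le C_{c,\eps}\,e^{-c|y|+\eps|y'|^2}.
\end{equation}
Since $\rho$ is exponentially bounded, the formula $\rho_zR_ta=\int\phi(y-z/t)\rho_{ty}a\dd y$ proves the first assertion. On each of the three spaces, $\rho$ is continuous, and it is exponentially bounded for each defining seminorm. As $\int\phi=1$, dominated convergence proves the second assertion.
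\end{proof}

\end{document}
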